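\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rea}{\mathrm{Re}\,}
\newcommand{\Ps}{P_{\rm stick}}

\begin{document}
\title{Exact power spectra and sticking probability\\ for solid friction with colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the velocity of an object subjected to solid (Coulomb) friction, viscous drag, a constant force, and an Ornstein--Uhlenbeck noise with correlation time $\tau$. The white-noise case was solved in Laplace space by Touchette, Prellberg and Just [\textit{J.~Phys.~A} \textbf{45}, 395002, 2012]. For $\tau>0$, detailed balance fails and the object spends a finite fraction of its time at rest. This case has so far been treated by approximations and numerical methods. Here we obtain, for every $\tau>0$, exact expressions for the Laplace transform of the propagator, the stationary distribution, and the power spectrum. They take the form of geometrically convergent series of integrals with explicit Gaussian kernels. We show that the sticking probability is analytic in $\tau>0$ and vanishes as $\tau^{5/2}$ in the white-noise limit, whereas the unified colored noise approximation predicts a linear law. The prefactor, and the limiting distribution of the force on a stuck object, are found in closed form by a conformal mapping.
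\end{abstract}

\section{Introduction}

We consider in this article Brownian motion with solid friction when the random force has a finite correlation time. In non-dimensional variables, the velocity $x$ of the object and the applied force $y$ obey
\be
\dot x=-\gamma x-\delta\sigma(x)+y,\qquad \tau\dot y=-(y-f)+\sqrt2\,\xi(t).
\label{model}
\ee
Here $\gamma$ is the viscous coefficient, $\delta>0$ the dry friction coefficient, $f$ the mean force, $\tau>0$ the correlation time, and $\xi$ a standard Gaussian white noise. We assume either $\gamma>0$, or $\gamma=0$ and $|f|<\delta$. The function $\sigma(x)$ is the sign of $x$, and may take any value in $[-1,1]$ at $x=0$. An object at rest therefore sticks as long as $|y|\le\delta$, and slips otherwise.\footnote{The first equation in (\ref{model}) is a monotone differential inclusion. It has a unique forward solution for each continuous $y$, and its solutions preserve their order \cite{brezis}.}

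The white-noise limit $\tau\to0$ is well understood. Pure dry friction was treated by Caughey and Dienes \cite{caughey} and by de Gennes \cite{gennes}, and the model with viscous drag and forcing was solved by eigenfunction expansion in \cite{tsj}. Touchette, Prellberg and Just \cite{tpj} then expressed the Laplace transform of the propagator and the power spectrum in terms of parabolic cylinder functions. Later exact results concern first-passage times and large deviations \cite{chen} and higher dimensions \cite{das}. Shot noise has also been solved \cite{baule}. In all these works the noise is white.

Much less is known for $\tau>0$. Geffert and Just \cite{gj} studied the case $\gamma=f=0$ by simulation and with the unified colored noise approximation (UCNA) of Jung and H\"anggi \cite{jung}. They left open the joint stationary density with its matching conditions at $x=0$, and they obtained the power spectrum numerically. Subsequent work has developed numerical methods for the spectrum, the sticking statistics and the diffusivity \cite{glm,gm,guo}. Variants of Eq.~(\ref{model}) now also serve as models of active granular particles \cite{antonov}. We know of no exact solution at finite $\tau$.

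Our goal is to give such a solution for all admissible $\gamma$, $\delta$, $f$ and $\tau$, with the results of \cite{tpj} as its white-noise limit. We also determine exactly how sticking, which is absent for white noise, sets in as $\tau$ grows from zero. The derivation borrows two ideas. One is the duality between an order-preserving dynamics and its time reversal \cite{siegmund,asmussen}. The other is McKean's study of an integrated noise through its zero crossings \cite{mckean}.

\section{Propagator}
\label{secprop}

Let $n(u;V)=(2\pi V)^{-1/2}e^{-u^2/2V}$. The stationary density and the propagator of the force are
\be
\phi(y)=n(y-f;1/\tau),\qquad
\Phi_t(y|y')=n\Big(y-f-(y'-f)e^{-t/\tau};\frac{1-e^{-2t/\tau}}{\tau}\Big).
\ee
If $\sigma(x)$ is replaced by a constant $\epsilon=0,\pm1$, Eq.~(\ref{model}) becomes linear and has the Gaussian propagator
\be
g^\epsilon_t(x,y|x',y')=\Phi_t(y|y')\,n(x-e^{-\gamma t}x'-\mu^\epsilon_t;V_t).
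\label{g}
\ee
The mean and variance follow from those of the Ornstein--Uhlenbeck bridge:
\begin{align}
\mu_t^\epsilon&=\int_0^t e^{-\gamma(t-r)}\Big[f-\epsilon\delta+\frac{(y-f)\sinh\frac r\tau+(y'-f)\sinh\frac{t-r}\tau}{\sinh\frac t\tau}\Big]dr,\\
V_t&=\frac4\tau\iint_{0<r<r'<t}e^{-\gamma(2t-r-r')}\,\frac{\sinh\frac r\tau\,\sinh\frac{t-r'}\tau}{\sinh\frac t\tau}\,dr\,dr'.
\label{V}
\end{align}
These integrals are elementary. For $\gamma=0$, for instance, $V_t=2t-4\tau\tanh(t/2\tau)$. The solution is built from the two transforms
\be
G_s^\pm=\int_0^\infty e^{-(s+\gamma)t}g_t^\pm\,dt,\qquad
K_s(y,y')=G_s^+(0,y|0,y')+G_s^-(0,y|0,y').
\ee

Because the distribution of $x$ has an atom at zero, we describe it by its tails. Let $Q_+(x,y,t)$, $Q_-(x,y,t)$ and $P_0(y,t)$ be the densities of $y(t)$ on the events $x(t)>x$, $x(t)<x$ and $x(t)=0$, respectively. Let $N(y,t)$ be the full density of $y(t)$, which evolves with $\Phi_t$. A tilde denotes the Laplace transform in $t$. The initial distribution is arbitrary, provided that $N(y,0)/\phi(y)$ is bounded. This includes a fixed initial velocity with stationary noise, which is the analog of the initial condition of \cite{tpj}.

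The calculation is carried out in Appendix~\ref{appa}. For $\pm x>0$ and $\Rea s>0$, it gives
\be
\tilde Q_\pm(x,y,s)=\tilde Q^0_\pm(x,y,s)+\int_{|y'|>\delta}G^\pm_s(x,y|0,y')\,\psi_s(y')\,dy',
\label{Q}
\ee
where
\be
\tilde Q^0_\pm(x,y,s)=\iint_{\pm x'>0}G_s^\pm(x,y|x',y')\,Q_\pm(x',y',0)\,dx'dy'.
\label{Q0}
\ee
The atom is supported on $|y|<\delta$, where
\be
\tilde P_0(y,s)=r_s(y)-\int_{|y'|>\delta}K_s(y,y')\psi_s(y')\,dy',\qquad
r_s(y)=\tilde N(y,s)-\sum_\pm\tilde Q^0_\pm(0,y,s).
\label{P0}
\ee
To specify $\psi_s$, put $m(y)=|y|-\delta$ on the slip set $|y|>\delta$, and define
\be
(A_s\psi)(y)=\psi(y)+m(y)\int_{|y'|>\delta}K_s(y,y')\psi(y')\,dy',\qquad
\|\psi\|^2=\int_{|y|>\delta}\frac{|\psi|^2}{m\phi}\,dy .
\ee
Then $\psi_s$ is the unique solution of $A_s\psi_s=mr_s$ with finite norm, and
\be
\psi_s=\theta\sum_{k=0}^\infty(1-\theta A_s)^k\,(mr_s).
\label{series}
\ee
The number $\theta>0$ only has to be small enough; see Eq.~(\ref{theta}). The sum does not depend on it, and the series converges geometrically in norm, at a rate that is uniform over $\Rea s\ge0$.

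Equations~(\ref{Q})--(\ref{series}) are our main result. They have the form of an image solution: each half-plane carries a linear propagator, corrected by a source on the line $x=0$. In the white-noise solution, the source consists of two amplitudes fixed by matching conditions. Here it is a function of the force. Two facts make the problem tractable. The same source serves both half-planes, and it vanishes on the sticking interval. No separate equation for the stuck objects has to be solved.

\section{Power spectrum}
\label{secspec}

The stationary distribution $\rho$ follows by starting the object at rest with stationary noise. In that case $\tilde Q^0_\pm=0$ and $r_s=\phi/s$. Multiplying by $s$ and letting $s\to0$, we find the stationary source
\be
\psi_*=\theta\sum_{k=0}^\infty(1-\theta A_0)^k(m\phi).
\label{psistar}
\ee
The stationary tails, for $\pm x>0$, and the stationary atom, for $|y|<\delta$, are
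\be
R_\pm(x,y)=\int_{|y'|>\delta}G_0^\pm(x,y|0,y')\psi_*(y')\,dy',\qquad
\rho_0(y)=\phi(y)-\int_{|y'|>\delta}K_0(y,y')\psi_*(y')\,dy'.
\label{stat}
\ee
The density of the moving objects is $\mp\p_xR_\pm$. For $\gamma=f=0$, this is the joint distribution sought in \cite{gj}.

We now turn to the transform of the velocity covariance,
\be
\tilde C(s)=\int_0^\infty e^{-st}\big(\langle x(t)x(0)\rangle-\langle x\rangle^2\big)\,dt .
\ee
It is the transform of the mean velocity for the signed initial distribution $(x-\langle x\rangle)\rho$. An integration by parts gives the corresponding initial data:
\begin{align}
Q_\pm(x,y,0)&=(x-\langle x\rangle)R_\pm(x,y)+\int_x^{\pm\infty}R_\pm(x',y)\,dx',\label{init}\\
N(y,0)&=\sum_\pm\int_0^{\pm\infty}R_\pm(x,y)\,dx-\langle x\rangle\phi(y).\label{initN}
\end{align}
The value of $\langle x\rangle$ is fixed by $\int N(y,0)\,dy=0$. The mean velocity is the integral of the upper tail minus that of the lower tail, so Eq.~(\ref{Q}) yields
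\be
\tilde C(s)=\sum_\pm\pm\bigg[\iint_{\pm x>0}I^\pm_s(x,y)\,Q_\pm(x,y,0)\,dx\,dy+\int_{|y|>\delta}I^\pm_s(0,y)\,\psi_s(y)\,dy\bigg].
\label{C}
\ee
Here $\psi_s$ is the series (\ref{series}) for the data (\ref{init})--(\ref{initN}), and
\be
I^\pm_s(x',y')=\iint_{\pm x>0}G^\pm_s(x,y|x',y')\,dx\,dy
\ee
is the time integral of an error function. All terms in Eq.~(\ref{C}) converge on the imaginary axis, including at $s=0$. Hence the power spectrum and the diffusion constant are
\be
p(\omega)=\Rea\tilde C(i\omega),\qquad D=\tilde C(0).
\ee

We show in Appendix~\ref{appb} that, as $\tau\to0$, the stationary distribution of $x$ tends to
\be
\rho_f(x)=Z^{-1}e^{-\gamma x^2/2-\delta|x|+fx},
\ee
and that the propagator and the covariance tend to their white-noise values. For $\gamma=1$ and $\Rea s>0$, Eq.~(\ref{C}) thus reduces to the formula of \cite{tpj}, less its pole $\langle x\rangle^2/s$. The $\omega^{-2}$ tail found there does not persist for any $\tau>0$. Indeed, $\int\omega^2p(\omega)\,d\omega=\pi\langle\dot x^2\rangle$ is finite, because $|\dot x|\le\gamma|x|+|y|+\delta$.

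\section{Stick-slip transition}
\label{secstick}

The fraction of time spent at rest is
\be
\Ps=\int_{-\delta}^\delta\rho_0(y)\,dy .
\ee
Numerical studies associate the onset of stick-slip motion with a critical correlation time \cite{gj,glm}, although it is noted in \cite{gj} that the change is not sharp. The exact solution confirms that no singularity occurs in the sticking probability: $\Ps$ is positive and real analytic for all $\tau>0$ (Appendix~\ref{appa}).

The onset can be described in closed form. At fixed $\gamma$, $\delta$ and $f$, we find
\be
\Ps\sim\kappa\,\rho_f(0)\,\delta^4\,\tau^{5/2}\quad(\tau\to0),\qquad
\kappa=\frac{27\,\Gamma(1/3)^9}{8\sqrt2\,\pi^{13/2}}\approx9.95 .
\label{law}
\ee
The limiting shape of the atom is also explicit. Define a coordinate $w(y)$ on $[-1,1]$ by
\be
y=c_0\int_0^w\frac{dw'}{(1-w'^2)^{1/3}},\qquad c_0=\frac{\Gamma(1/3)^3}{2^{4/3}\pi^2},
\label{sc}
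\ee
where the value of $c_0$ ensures that $w(\pm1)=\pm1$. Then, for every interval $I\subset[-1,1]$,
\be
\lim_{\tau\to0}\tau^{-5/2}\int_{\delta I}\rho_0(y)\,dy=\frac{\rho_f(0)\,\delta^4}{\sqrt{2\pi}}\int_I\Pi(y)\,dy,\qquad
\Pi(y)=27c_0^2\,\big(1-w(y)^2\big)^{1/3}.
\label{shape}
\ee
Since $\Pi\,dy=27c_0^3\,dw$, the variable $w(y/\delta)$ is asymptotically uniform for a stuck object, whatever the viscosity and the forcing. Taking $I=[-1,1]$ gives Eq.~(\ref{law}), with $\kappa=54c_0^3/\sqrt{2\pi}$. Equation~(\ref{shape}) is proved in Appendices~\ref{appb} and~\ref{appc}.

The exponent has a simple interpretation. The force crosses the sticking interval in a time of order $\delta^2\tau^2$, during which the velocity changes by about $\delta^3\tau^2$. Friction thus collapses onto $x=0$ a region of area about $\delta^4\tau^2$, in which the probability density is close to $\rho_f(0)\sqrt{\tau/2\pi}$.

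The forcing enters Eq.~(\ref{law}) only through $\rho_f(0)=1/Z$. For $\gamma=1$, this normalization is given by parabolic cylinder functions \cite{tpj}:
\be
Z=\frac{D_{-1}(\delta+f)}{D_0(\delta+f)}+\frac{D_{-1}(\delta-f)}{D_0(\delta-f)} .
\ee
For large $\delta$, the factor $1/Z$ is close to $(\delta^2-f^2)/2\delta$ well below the transition at $f=\delta$. It falls to about $\sqrt{2/\pi}$ at the transition, and to about $e^{-(f-\delta)^2/2}/\sqrt{2\pi}$ well above it. For $\gamma=0$, we have exactly $\rho_f(0)=(\delta^2-f^2)/2\delta$.

The model of \cite{gj} corresponds to $\gamma=f=0$ and $\delta=\sqrt2$. For it, Eq.~(\ref{law}) and the UCNA prediction, Eq.~(12) of \cite{gj}, read
\be
\Ps\sim\frac{27\,\Gamma(1/3)^9}{4\pi^{13/2}}\,\tau^{5/2}\approx28.2\,\tau^{5/2},\qquad
\Ps^{\rm UCNA}=\frac{\sqrt{\pi\tau}\,\mathrm{erf}\sqrt\tau}{e^{-\tau}+\sqrt{\pi\tau}\,\mathrm{erf}\sqrt\tau}\sim2\tau .
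\ee
The UCNA has the correct white-noise limit, but it overestimates the sticking probability by a factor that diverges as $\tau^{-3/2}$.

\section{Conclusion}

We have extended the Laplace solution of Brownian motion with solid friction from white noise to Ornstein--Uhlenbeck noise of any correlation time. The propagator, the stationary distribution and the power spectrum all follow from one integral equation on the slip set, which is solved by a convergent series. For short correlation times, the sticking probability obeys a $\tau^{5/2}$ law with a universal constant.

At finite $\tau$ the solution is a series, and we have not found a closed form comparable to that of \cite{tpj}. We have not evaluated the series numerically, nor determined how small $\tau$ must be for Eq.~(\ref{law}) to be accurate. The method also relies on static and kinetic friction being equal, since solutions need not preserve their order otherwise.

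\appendix

\section{Laplace transform of the propagator}
\label{appa}

We derive here the results of Secs.~\ref{secprop} and~\ref{secspec}, and the analyticity of $\Ps$. The letters $C$ and $c$ denote positive constants whose values may change.

\paragraph{Bounds on the kernel.}
Let $b=y\mp\delta$, $b'=y'\mp\delta$, and $k_t=e^{-\gamma t}\sqrt{\phi(y')/\phi(y)}\,g_t^\pm(0,y|0,y')$. By Eq.~(\ref{g}),
\be
k_t=\frac{e^{-\gamma t}\sqrt\tau}{2\pi\sqrt{(1-e^{-2t/\tau})V_t}}
\exp\Big[-\frac\tau8\tanh\frac t{2\tau}\,(y+y'-2f)^2-\frac\tau8\coth\frac t{2\tau}\,(y-y')^2-\frac{(\mu^\pm_t)^2}{2V_t}\Big].
\label{kt}
\ee
As $t\to0$, we have $V_t\sim t^3/6\tau^2$ and $\mu_t^\pm=t(b+b')/2+O(t^2)(1+|b|+|b'|)$. Therefore $k_t\le Ct^{-2}e^{-c(b^2+b'^2)/t}$ up to some time $t_0$.

For $t\ge t_0$ we have $k_t\le Ce^{-c(t+y^2+y'^2)}$. If $\gamma>0$, the decay in $t$ comes from the prefactor. If $\gamma=0$, it comes from $V_t\le2t$ and $\mu_t^\pm=(f\mp\delta)t+O(|y-f|+|y'-f|)$. Integrating over $t$, we obtain, for $\Rea s\ge0$,
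\be
\sqrt{\phi(y')/\phi(y)}\;|G_s^\pm(0,y|0,y')|\le C\,\frac{e^{-c(y^2+y'^2)}}{b^2+b'^2}.
\label{bound}
\ee
The same bound holds for $\p_sG_s^\pm$. If the final point $(0,y)$ is replaced by a fixed $(x,y)$ with $x\ne0$, the left side is $O(e^{-cy'^2})$.

The map $\psi\mapsto\psi/\sqrt{m\phi}$ turns $\|\cdot\|$ into the $L^2$ norm. It turns $A_s-1$ into an operator whose kernel is at most $Ce^{-c(y^2+y'^2)}\sqrt{mm'}/(m^2+m'^2)$, where $m'=m(y')$. The homogeneous factor is bounded on $L^2(0,\infty)$ by Hilbert's inequality \cite[Theorem 319]{hlp}. Thus $A_s$ is norm continuous and $\|A_s\|\le M$ on $\Rea s\ge0$. Moreover, $A_s-1$ has norm at most $Ce^{-cL^2}$ when restricted, on either side, to $|y|>L$.

\paragraph{Backward trajectories.}
The stationary force is reversible. Read backwards from a final value $y$, it is therefore an Ornstein--Uhlenbeck process $Y$ started at $y$. The velocity read backwards obeys
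\be
\dot X=\gamma X+\delta\sigma(X)-Y,\qquad X_0=x.
\label{back}
\ee
Let $X^\pm$ solve this equation with $\sigma=\pm1$. Its transition density from $(x,y)$ to $(x',y')$ is
\[
e^{-\gamma t}g_t^\pm(x,y|x',y')\,\phi(y')/\phi(y).
\]
Since $X^\pm$ is a nondegenerate Gaussian process with $C^1$ paths, its zeros $t_j>0$ are almost surely simple (Bulinskaya's lemma), and they satisfy Rice's formula \cite{aw}:
\be
\phi(y)\,\E_{x,y}\sum_je^{-st_j}\frac{\chi(Y_{t_j})}{|Y_{t_j}\mp\delta|}=\int G_s^\pm(x,y|0,y')\,\phi(y')\chi(y')\,dy'.
\label{rice}
\ee

It follows that $X$ reaches zero from above only when $Y>\delta$, and from below only when $Y<-\delta$. In both cases it crosses at once. Between two crossings $Y$ must traverse $[-\delta,\delta]$, so the crossing times $T_1<T_2<\cdots$ tend to infinity. The backward solution is thus unique, unless it starts on the segment $S=\{0\}\times[-\delta,\delta]$. From an interior point of $S$ there is a largest solution $X^\uparrow$, which starts upwards, and a smallest solution $X^\downarrow$, which starts downwards.

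Forward solutions preserve their order, so
\be
x(t)>x\iff x(0)>X_t,\qquad x(t)<x\iff x(0)<X_t .
\label{dual}
\ee
On $S$, the first relation holds with $X^\uparrow$ and the second with $X^\downarrow$.

\paragraph{Convergence of the series.}
Let $\Rea s>0$, and let $\Xi$ be the sum in Eq.~(\ref{rice}) with $\chi=\psi/\phi$, extended by zero to $|y|\le\delta$. We split $|\Xi|^2$ into its diagonal terms and twice the real part of the terms with $t_j<t_k$. We then apply the strong Markov property at $t_j$ and integrate the starting point against $\phi(y)\,dx\,dy$. Since $g_t^\pm$ is normalized, Eq.~(\ref{rice}) gives
\be
(2\Rea s+\gamma)\iint\phi\,\E_{x,y}|\Xi|^2\,dx\,dy=\int\frac{|\psi|^2\,dy}{|y\mp\delta|\,\phi}+2\Rea\iint\frac{\bar\psi(y)}{\phi(y)}G_s^\pm(0,y|0,y')\psi(y')\,dy\,dy' .
\ee
All terms converge absolutely by Eq.~(\ref{bound}), and the left side is nonnegative. On the slip set, the two numbers $|y\mp\delta|$ are $m$ and $m+2\delta$. Adding the two signs therefore yields
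\be
\Rea\langle\psi,A_s\psi\rangle\ge\int_{|y|>\delta}\frac{\delta}{m+2\delta}\,\frac{|\psi|^2}{m\phi}\,dy .
\ee

We apply this to the part of $\psi$ on $|y|\le L$, and use the smallness of $A_s-1$ for the rest:
\be
\Rea\langle\psi,A_s\psi\rangle\ge\alpha\|\psi\|^2,\qquad\alpha=\frac\delta{L+\delta}-Ce^{-cL^2}.
\ee
The constant $\alpha$ is positive for large $L$, and the inequality extends to $\Rea s=0$ by continuity. Consequently,
\be
\|1-\theta A_s\|^2\le1-2\theta\alpha+\theta^2M^2<1\qquad\text{for }0<\theta<2\alpha/M^2 .
\label{theta}
\ee
This proves that $A_s$ is invertible and that the series (\ref{series}) converges as stated.

\paragraph{Verification of the solution.}
Put $q_\pm=Q_\pm(\cdot,\cdot,0)/\phi$ and $H_\pm=\tilde Q_\pm/\phi$. By Eq.~(\ref{dual}),
\[
H_\pm(x,y)=\E_{x,y}\int_0^\infty e^{-st}q_\pm(X_t,Y_t)\,dt .
\]
For $x>0$, or for $x=0$ and $y<\delta$, the strong Markov property gives
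\be
H_+(x,y)=\E\int_0^{T_1}e^{-st}q_+(X^+_t,Y_t)\,dt+\E\big[e^{-sT_1}H_+(0,Y_{T_1})\big].
\label{renew}
\ee
Since $\dot x=0$ almost everywhere on $\{x=0\}$, no time is spent at $x=0$ with $|y|>\delta$. Hence $H_++H_-=\tilde N/\phi$ at $x=0$, for almost every $y$ in the slip set. This suffices, because $Y_{T_1}$ has a density.

Let $\hat H_\pm$ be the right side of Eq.~(\ref{Q}) divided by $\phi$, and let $\chi=\psi_s/\phi$. By Eq.~(\ref{rice}), $\hat H_+$ is the expectation of
\[
\int_0^\infty e^{-st}q_+(X^+_t,Y_t)\,1_{X^+_t>0}\,dt+\Xi .
\]
It therefore obeys Eq.~(\ref{renew}) with $H_+(0,\cdot)$ replaced by $\hat H_+(0,\cdot)+\chi/m$, where the extra term is the contribution of the first zero. The equation $A_s\psi_s=mr_s$ states that $\hat H_++\hat H_-+\chi/m=\tilde N/\phi$ at $x=0$ on the slip set. The differences $d_\pm=H_\pm-\hat H_\pm$ thus satisfy
\be
d_+(x,y)=-\E\big[e^{-sT_1}d_-(0,Y_{T_1})\big],
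\ee
and likewise with the signs exchanged.

We iterate this relation along the crossing times. It only involves $d_-(0,y)$ for $y>\delta$ and $d_+(0,y)$ for $y<-\delta$. There the denominator in Eq.~(\ref{bound}) is at least $4\delta^2$, so both functions are $O(\phi^{-1/2})$. The generator of $Y$ applied to $\phi^{-3/4}$ is bounded above, so $\E[e^{-T_k\Rea s}\phi(Y_{T_k})^{-3/4}]$ is bounded in $k$. H\"older's inequality now gives
\[
|d_\pm(x,y)|\le C\,\big(\E\,e^{-T_k\Rea s}\big)^{1/3}\longrightarrow0 .
\]
This proves Eq.~(\ref{Q}). It also covers $x=0$ with $|y|<\delta$, which gives Eq.~(\ref{P0}).

\paragraph{Stationary state.}
A solution started at rest in the past satisfies $-U^-_t\le x(t)\le U_t^+$, where
\be
U_t^\pm=\sup_{r\le t}\int_r^te^{-\gamma(t-u)}(\pm y(u)-\delta)\,du .
\label{U}
\ee
Such solutions converge to the stationary one as the starting time recedes. For $\gamma>0$, this follows from contraction. For $\gamma=0$, the event $U^+_t=U_t^-=0$ has positive probability, so by ergodicity it occurs at arbitrarily remote times, and it merges all solutions started earlier.

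The noise $y-f$ is an average of $\sqrt2\,\xi$ over delays. By Jensen's inequality, $\E e^{cU^\pm_t}$ is at most its white-noise value, which is finite for small $c$. Thus $x$ has an exponential moment, uniformly in $\tau$.

Equations~(\ref{psistar}) and (\ref{stat}) now follow from the continuity of $A_s^{-1}$ at $s=0$. For $\rho_0$ we also use that $R_\pm$ is continuous up to $x=0$ when $|y|<\delta$, where the source vanishes.

\paragraph{Power spectrum.}
We check that Eq.~(\ref{C}) converges for $\Rea s\ge0$. The function $N(\cdot,0)/\phi$ of Eq.~(\ref{initN}) has mean zero and lies in $L^4(\phi)$, so it decays exponentially in this space under $\Phi_t$.

The contribution of time $t$ to $\tilde Q^0_\pm(0,y,s)/\phi(y)$ is the conditional mean, given $y(t)=y$, of
\[
(x(0)-\langle x\rangle)\,1\{\pm x(0)>\pm X_t^\pm>0\}.
\]
On this event, the linear solutions started from $0$ and from $x(0)$ have opposite signs at time $t$. Its probability is exponentially small in $t$. For $\gamma>0$, the reason is that the two solutions differ by $e^{-\gamma t}x(0)$. For $\gamma=0$, they share the nonzero drift $f\mp\delta$.

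By H\"older's inequality, $r_s/\phi$ is then continuous in $L^4(\phi)$ on $\Rea s\ge0$, and so $mr_s$ is continuous in the norm $\|\cdot\|$. Finally, $|I_s^\pm(x,y)|\le C(1+|x|+|y|)$, which controls both integrals in Eq.~(\ref{C}). The same bounds justify applying Eq.~(\ref{Q}) to $(x-\langle x\rangle)\rho$: we truncate this measure to bounded $x$ and then remove the truncation.

\paragraph{Analyticity in $\tau$.}
The expression (\ref{kt}) is holomorphic in $\tau$. By Cauchy's estimate, a small complex change of $\tau$ alters its exponent by at most a small multiple of $1+(b^2+b'^2)/t$ for $t\le t_0$, and of $t+y^2+y'^2$ for $t\ge t_0$. The bound (\ref{bound}) therefore persists. In the $L^2$ representation, $A_0$ and $\varphi=\psi_*/\sqrt{m\phi}$ are thus holomorphic near each $\tau>0$.

By Eqs.~(\ref{stat}) and (\ref{bound}), $\int_{-\delta}^\delta\phi\,dy-\Ps$ is the integral of $\varphi$ against a function of size $m^{-1/2}e^{-cy^2}$. This function just fails to be in $L^2$, so we introduce the weight $\hat m=\min(m,1)$. Hilbert's inequality shows that $\hat m^{-z}A_0\hat m^z$ is bounded and holomorphic for $|\Rea z|<1$. It is therefore invertible for small $z>0$. Hence $\hat m^{-z}\varphi$ is holomorphic in $L^2$, and $\Ps$ is analytic.

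Lastly, $\Ps>0$, because a long enough spell with $|y|<\delta/2$ brings any bounded velocity to rest.

\section{Small correlation time}
\label{appb}

We reduce Eq.~(\ref{shape}) to a problem without parameters. Constants are now independent of $\tau\le1$ and of the times $t,T\le1$. We write $\nu_t$ for the measure obtained by evolving a measure $\nu$ with Eq.~(\ref{model}).

\paragraph{White-noise limit.}
By monotonicity, two solutions driven by different forces differ by at most their initial distance plus twice the supremum of the difference of the integrated forces. Now
\[
\int_0^ty\,du=ft+\sqrt2B_t-\tau\,(y(t)-y(0)),
\]
where $B$ is a Wiener process. The last term tends to zero in probability, uniformly on bounded intervals. The solutions therefore converge to those of the white-noise equation. By the uniform exponential moment, the stationary laws of $x$ converge weakly to $\rho_f$, and the covariances converge too.

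We need the stronger statement
\be
\varepsilon_\tau=\|\rho-\rho_f\otimes\phi\|_{\rm TV}\longrightarrow0 .
\label{tv}
\ee
Evolve $\rho$ for a short time $t$ with $\sigma$ frozen at its initial value. An object with $|x(0)|>a$ reaches zero during this time with probability at most $Ct/a^2$, by Doob's inequality and the average over delays. The frozen evolution thus changes $\rho$ by at most $2\rho(|x|\le a)+Ct/a^2$ in total variation. The same is true for white noise.

At fixed $t$, and in the variables $x$ and $\sqrt\tau(y-f)$, the frozen kernel (\ref{g}) converges in total variation, locally uniformly in the starting point. Its limit is the white-noise kernel times a standard normal density, and is continuous in $x'\ne0$. Weak convergence of the initial laws then implies convergence in total variation of the evolved laws. Letting $\tau\to0$, then $t\to0$, then $a\to0$ proves Eq.~(\ref{tv}).

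\paragraph{A bound on the mass at rest.}
Let $\nu\ge0$, $0<t_1\le T$, and $\lambda^2\ge\sup_{t\le T}V_t$. We claim that, with an absolute constant $C$,
\be
\nu_T(S)\le4\delta^2t_1\exp\Big(\frac{\delta t_1}\lambda+C\delta\int_{t_1}^T\frac{dt}{\sqrt{V_t}}\Big)\sup_{x\in\mathbb R,\,|y|\le\delta}e^{-|x|/\lambda}\int g^0_T(x,y|z)\,\nu(dz).
\label{smooth}
\ee
By monotone convergence, we may take $\nu$ finite. Put $F_t(x,y)=\int g_t^0(x,y|z)\,\nu_{T-t}(dz)$, with $z=(x',y')$. The true and frictionless generators differ by $\delta\sigma\p_{x'}$, with $|\sigma|\le1$. It\^o's formula therefore gives $|\p_tF_t|\le\delta\int|\p_{x'}g_t^0|\,d\nu_{T-t}$. Since $|\p_un(u;V)|\le CV^{-1/2}n(u;2V)$, we obtain
\be
|\p_tF_t(x,y)|\le C\delta V_t^{-1/2}\int n(u;V_t)\,F_t(x-u,y)\,du .
\ee
Gronwall's lemma, applied to $\sup_xe^{-|x|/\lambda}F_t(x,y)$, bounds $F_{t_1}$ in terms of $F_T$.

If a trajectory ends in $S$, switching off the friction during the last $t_1$ units of time makes it end in the rectangle $|x|\le\delta t_1$, $|y|\le\delta$. So $\nu_T(S)$ is at most the integral of $F_{t_1}$ over this rectangle, which proves Eq.~(\ref{smooth}).

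Comparing Eq.~(\ref{V}) with its value for $\gamma=0$ gives $c\min(t^3/\tau^2,t)\le V_t\le2t$. Hence
\be
\int_{L\tau^2}^TV_t^{-1/2}\,dt\le C\,(L^{-1/2}+T^{1/2}).
\label{Vint}
\ee
With $t_1=\tau^2$ and $\lambda=\sqrt{2T}$, the factor in front of the supremum in Eq.~(\ref{smooth}) is thus at most $C\tau^2$.

\paragraph{Reduction to a flat initial distribution.}
Let $\Lambda=\phi(y)\,dx\,dy$ and $S'=\{0\}\times\delta I$. For $T\ge\tau$ and $|y|\le\delta$, Eq.~(\ref{g}) gives
\[
g^0_T\le C\sqrt{\tau/T},\qquad\int|x'|\,g_T^0(x,y|z)\,\Lambda(dz)\le C\sqrt\tau\,(|x|+\sqrt T).
\]
We apply Eq.~(\ref{smooth}) to $|\rho-\rho_f(0)\Lambda|$. Since $\rho$ is stationary and $\rho_f$ is Lipschitz, we find
\be
|\rho(S')-\rho_f(0)\Lambda_T(S')|\le C\tau^{5/2}\big(\sqrt T+\varepsilon_\tau/\sqrt T\big).
\label{flat}
\ee

\paragraph{Reduction to the scale-free problem.}
By Eq.~(\ref{dual}), the initial velocities that end at rest form an interval of length $\Delta_T=X^\uparrow_T-X_T^\downarrow$. By Eq.~(\ref{back}), $\dot\Delta=\gamma\Delta+2\delta\,1\{X^\downarrow<0<X^\uparrow\}$. Therefore
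\be
\Lambda_T(S')=2\delta\int_0^Tdt\,e^{\gamma(T-t)}\int_{\delta I}dy\,\phi(y)\Pr\nolimits_y\{X_t^\downarrow<0<X^\uparrow_t\}.
\label{LT}
\ee
The inner integral is at most the probability that an object started at rest is in $S$ at time $t$. By Eq.~(\ref{smooth}), this is at most $C\tau^{5/2}V_t^{-1/2}$ for $t\ge\tau^2$. By Eq.~(\ref{Vint}), the times $t>L\delta^2\tau^2$ contribute at most $C\tau^{5/2}(L^{-1/2}+T^{1/2})$ to Eq.~(\ref{LT}), for large $L$.

For the earlier times, we measure $t$, $X$ and $Y$ in units of $\delta^2\tau^2$, $\delta^3\tau^2$ and $\delta$. As $\tau\to0$, the backward system becomes
\be
\dot X=\sigma(X)-Y,\qquad Y_t=y+\sqrt2B_t .
\label{inner}
\ee
Its paths have finitely many crossings up to time $L$, all transversal. With a common Wiener process, the rescaled $X^\uparrow$ and $X^\downarrow$ therefore converge almost surely. By dominated convergence, the early part of Eq.~(\ref{LT}), divided by $\tau^{5/2}$, tends to
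\be
\frac{e^{\gamma T}\delta^4}{\sqrt{2\pi}}\int_I\E_y\Delta_L\,dy,
\ee
where $\Delta$ now refers to Eq.~(\ref{inner}). We insert this in Eq.~(\ref{flat}) and let $\tau\to0$, then $L\to\infty$ and $T\to0$. Equation~(\ref{shape}) follows once we show that
\be
\lim_{t\to\infty}\int_{-1}^1|\E_y\Delta_t-\Pi(y)|\,dy=0 .
\label{goal}
\ee

\section{Solution of the scale-free problem}
\label{appc}

We prove Eq.~(\ref{goal}) by constructing a function $h$ such that $h(X_t,Y_t)$ is a martingale for Eq.~(\ref{inner}), $h-x$ grows slowly in $x$, and $h$ jumps by $\Pi(y)$ across $S=\{0\}\times[-1,1]$.

In the half-plane $x>0$, put $u=1-y$. The generator is then $\mathcal L=\p_u^2+u\p_x$, that of integrated Brownian motion. Let $v$ be the speed of this process at its first zero. We use two known results.

The first is McKean's law \cite{mckean}: for a start at $(0,u)$ with $u>0$, the ratio $v/u$ has density $\frac3{2\pi}\zeta^{3/2}/(1+\zeta^3)$ on $\zeta>0$. Consequently,
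\be
u\,\E_{0,u}\frac{F(v)}v=\mathcal KF(u):=\frac3{2\pi}\int_0^\infty\frac{\zeta^{1/2}}{1+\zeta^3}F(u\zeta)\,d\zeta,\qquad\mathcal K1=\frac12 .
\label{K}
\ee

The second is due to Groeneboom, Jongbloed and Wellner \cite{gjw}; see also \cite{dw}. There is a function $\ell$, continuous on $x\ge0$, such that $\mathcal L\ell=0$ for $x>0$ and
\[
\ell(0,u)=\max(u,0)^{1/2},\qquad\ell(\lambda^3x,\lambda u)=\lambda^{1/2}\ell(x,u).
\]
It is proportional to the limit of $t^{1/4}\Pr\{\text{no zero up to time }t\}$, so it is nondecreasing in $x$.

\paragraph{The conformal map.}
Define $j$ by
\be
j(u)=u^{-3/2}+\mathcal KF(u),\qquad F(v)=j(2+v).
\label{j}
\ee
Since $\mathcal K$ has mass $1/2$, iteration gives the solution $j(u)=u^{-3/2}+\sum_{k\ge1}2^{-k}\,\E(\alpha_ku+\beta_k)^{-3/2}$, with random coefficients $\alpha_k>0$ and $\beta_k\ge2$. Thus $j-u^{-3/2}$ is analytic for $|\arg u|<\pi$. In every smaller sector it is bounded and tends to zero at infinity.

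Rotating the contour in Eq.~(\ref{K}) through the angle $\pm2\pi/3$ crosses the single pole $\zeta=e^{\pm i\pi/3}$. The residue gives
\be
\mathcal KF(t)+\mathcal KF(e^{\pm2\pi i/3}t)=F(e^{\pm i\pi/3}t),\qquad t>0 .
\ee
Now let $J(y)=j(1-y)+j(1+y)$. On the ray $y=1+e^{i\pi/3}t$, we find
\be
J=-t^{-3/2}-\mathcal KF(t)+F(e^{-i\pi/3}t)+F(e^{i\pi/3}t),
\ee
which is real. By symmetry, $J$ is also real on the ray $-1+e^{2\pi i/3}t$, and it is plainly real on $(-1,1)$.

Equation~(\ref{sc}) is the Schwarz--Christoffel map from the upper half $w$-plane onto the region bounded by this segment and these two rays. In that region, $J$ is analytic and vanishes at infinity. Near the corners, $J=O(|1\mp y|^{-3/2})=O(|1\mp w|^{-1})$. By Schwarz reflection, $J$ is an even rational function of $w$ that vanishes at infinity and has at most simple poles, at $\pm1$. With $a=12/J(0)>0$, we conclude that
\be
aJ(y)=\frac{12}{1-w^2}.
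\label{J}
\ee
On the other hand, two differentiations of $\Pi$ using Eq.~(\ref{sc}) give
\be
\Pi''(y)=-6-\frac{12}{1-w^2}.
\label{Pi}
\ee

\paragraph{The martingale.}
For $x>0$, let $W(x,u)=\E_{x,u}[(4+aF(v))/v]$. By Eq.~(\ref{K}), the mean inverse speed of the free process is halved at each successive zero. Rice's formula, summed over all zeros, therefore gives
\be
\E_{x,u}\frac1v=\frac12\int_0^\infty n(x+ut;2t^3/3)\,dt .
\ee
This function is homogeneous of degree $-1$ under the scaling above. As $x\to0^+$, it tends to $1/2u$ for $u>0$ and to $1/|u|$ for $u<0$. Since $F$ is bounded, $0\le W\le C/(x^{1/3}+|u|)$. Dominated convergence and Eq.~(\ref{j}) give the boundary values
\be
uW(0^+,u)=\begin{cases}2+aj(u)-au^{-3/2},&u>0,\\-4-aj(2+|u|),&u<0,\end{cases}
\label{W0}
\ee
which are bounded. The mean value property gives $\mathcal LW=0$ for $x>0$.

We now define, for $x\ge0$,
\be
h=x+4a\,\ell(x,u)+\int_0^xW(x',u)\,dx'+\vartheta(u),
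\ee
where $\vartheta$ is a $C^1$ solution of $\vartheta''=-u-uW(0^+,u)$. Applying $\mathcal L$ to the integral gives $uW(0^+,u)$. Hence $\mathcal Lh=0$ in the sense of distributions, and $h$ is smooth for $x>0$ by hypoellipticity \cite{hormander}. It is continuous up to $x=0$ and grows polynomially. By Eq.~(\ref{W0}), its boundary value $h_0(u)$ satisfies
\be
h_0''(u)=\begin{cases}-u-2-aj(u),&u>0,\\|u|+4+aj(2+|u|),&u<0.\end{cases}
\label{h0}
\ee

We return to the variables $(x,y)$ and extend $h$ by $h(-x,-y)=-h(x,y)$. Its jump across $x=0$ is the even function $\Pi^*(y)=h_0(1-y)+h_0(1+y)$. By Eq.~(\ref{h0}), the second derivative of $\Pi^*$ vanishes for $|y|>1$ and equals $-6-aJ$ for $|y|<1$. By Eqs.~(\ref{J}) and (\ref{Pi}), $\Pi^*-\Pi$ is constant on $(-1,1)$. We choose the additive constant in $\vartheta$ so that it is zero.

Near $y=1$, the quantity $(1-y)^{3/2}$ is an analytic function of $w$ with a simple zero. Therefore
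\[
\Pi=C(1-y)^{1/2}+O((1-y)^2).
\]
But $\Pi^*-4a\max(1-y,0)^{1/2}$ is $C^1$ across $y=1$. It follows that $C=4a$, and that this $C^1$ function vanishes at $y=1$ together with its derivative. Being affine for $y>1$, it is zero there.

Thus $h$ is continuous across $x=0$ for $|y|>1$, which is where all crossings occur. Hence $h(X_t,Y_t)$ is a martingale.

\paragraph{Identification of the limit.}
The function $\Theta=h-x$ is nondecreasing in $x$. Applying the martingale property to $X^\uparrow$ and $X^\downarrow$ gives
\be
\Pi(y)-\E_y\Delta_t=\E_y\big[\Theta(X_t^\uparrow,Y_t)-\Theta(X_t^\downarrow,Y_t)\big]\ge0 .
\ee
By Eq.~(\ref{dual}), the integral of the right side over $|y|<1$ is at most $\nu_t(S)$. Here $\nu=\p_x\Theta\,dx\,dy$ is evolved with the forward version of Eq.~(\ref{inner}).

The proof of Eq.~(\ref{smooth}) applies unchanged to this system, with $\delta=1$ and
\[
g_t^0=n(y-y';2t)\,n\big(x-x'-t(y+y')/2;\,t^3/6\big).
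\]
For $t\ge1$ we take $t_1=1$ and $\lambda=t^{3/2}$, so that the prefactor is bounded. The bounds on $\ell$ and $W$ give
\[
|\Theta(x',y')-\Theta(0^+,y')|\le C(1+|x'|^{2/3}+|y'|^{1/2}).
\]
An integration by parts in $x'$ then yields $\int g_t^0\,d\nu\le Ct^{-3/2}(t+|x|^{2/3})$ for $|y|\le1$. Hence $\nu_t(S)=O(t^{-1/2})$. This proves Eq.~(\ref{goal}), and with it Eqs.~(\ref{law}) and (\ref{shape}).

\begin{thebibliography}{99}
\bibitem{brezis} H.~Brezis, \textit{Op\'erateurs maximaux monotones} (North-Holland, Amsterdam, 1973).
\bibitem{caughey} T.~K.~Caughey and J.~K.~Dienes, \textit{J.~Appl.~Phys.} \textbf{32}, 2476 (1961).
\bibitem{gennes} P.-G.~de Gennes, \textit{J.~Stat.~Phys.} \textbf{119}, 953 (2005).
\bibitem{tsj} H.~Touchette, E.~Van der Straeten and W.~Just, \textit{J.~Phys.~A} \textbf{43}, 445002 (2010).
\bibitem{tpj} H.~Touchette, T.~Prellberg and W.~Just, \textit{J.~Phys.~A} \textbf{45}, 395002 (2012); arXiv:1205.4115.
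\bibitem{chen} Y.~Chen and W.~Just, \textit{Phys.~Rev.~E} \textbf{89}, 022103 (2014); \textbf{90}, 042102 (2014).
\bibitem{das} P.~Das, S.~Puri and M.~Schwartz, \textit{Eur.~Phys.~J.~E} \textbf{40}, 60 (2017).
\bibitem{baule} A.~Baule and P.~Sollich, \textit{Europhys.~Lett.} \textbf{97}, 20001 (2012).
\bibitem{gj} P.~M.~Geffert and W.~Just, \textit{Phys.~Rev.~E} \textbf{95}, 062111 (2017); arXiv:1611.02178.
\bibitem{jung} P.~Jung and P.~H\"anggi, \textit{Phys.~Rev.~A} \textbf{35}, 4464 (1987).
\bibitem{glm} J.~Garnier, Z.~Lu and L.~Mertz, A piecewise deterministic Markov process approach modeling a dry friction problem with noise, arXiv:2202.12552.
\bibitem{gm} J.~Garnier and L.~Mertz, Computing the diffusivity of a particle subject to dry friction with colored noise, \textit{Phys.~Rev.~E} \textbf{108} (2023).
\bibitem{guo} L.~Guo, Control variates for dry friction under colored noise: variance rates for non-smooth observables, arXiv:2610.27765.
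\bibitem{antonov} A.~P.~Antonov \textit{et al.}, Inertial active matter with Coulomb friction, arXiv:2404.06615.
\bibitem{siegmund} D.~Siegmund, \textit{Ann.~Probab.} \textbf{4}, 914 (1976).
\bibitem{asmussen} S.~Asmussen and K.~Sigman, \textit{Probab.~Eng.~Inform.~Sci.} \textbf{10}, 1 (1996).
\bibitem{mckean} H.~P.~McKean, \textit{J.~Math.~Kyoto Univ.} \textbf{2}, 227 (1963).
\bibitem{hlp} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \textit{Inequalities} (Cambridge University Press, 1952).
\bibitem{aw} J.-M.~Aza\"is and M.~Wschebor, \textit{Level Sets and Extrema of Random Processes and Fields} (Wiley, Hoboken, 2009).
\bibitem{gjw} P.~Groeneboom, G.~Jongbloed and J.~A.~Wellner, \textit{Ann.~Probab.} \textbf{27}, 1283 (1999).
\bibitem{dw} D.~Denisov and V.~Wachtel, Exit times for integrated random walks, arXiv:1207.2270.
\bibitem{hormander} L.~H\"ormander, \textit{Acta Math.} \textbf{119}, 147 (1967).
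\end{thebibliography}

\end{document}
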